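# A short proof of the Plücker formulas for a given Newton polygon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuran counted the flexes and bitangents of a generic curve whose Newton polygon contains $5\Delta$, where $\Delta$ is the standard triangle, and showed that no higher tangencies occur. We give a short proof that needs only $2\Delta$. One inequality supplies all the genericity statements. Both counts then follow from the divisors of three logarithmic differentials.

## 1. The theorem

Let $T=(\mathbb C^*)^2$ and $\Delta=\operatorname{conv}\{(0,0),(1,0),(0,1)\}$. Let $P$ be a lattice polygon of area $A$, and let $V$ be the space of Laurent polynomials supported in $P$. For $f\in V$ put $C=\{f=0\}\subset T$.

A *line* is a nonempty intersection of $T$ with an affine line. The lines $x=c$, $y=c$ and $y=cx$ are called *degenerate*. A *flex* is a point of $C$ at which the tangent line meets $C$ with multiplicity 3. A *bitangent* is a line tangent to $C$ at two distinct points. The *dual curve* $C^\vee$ is the closure in $T$ of the set of $(a,b)$ such that $ax+by+1=0$ is tangent to $C$. Its Newton polygon is $P^\vee$.

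For a lattice polygon $Q$ and a primitive vector $u$, let $\ell_Q(u)$ be the lattice length of the edge with inner normal $u$, or $0$ if there is no such edge. Put
$$n_0=(-1,-1),\qquad n_1=(1,0),\qquad n_2=(0,1),$$
$$s_i=\ell_P(n_i),\qquad s_i'=\ell_P(-n_i),\qquad s=\sum s_i,\qquad s'=\sum s_i'.$$
Let $e_i$ be the edge of $\Delta$ with inner normal $n_i$. Write $M(Q,R)=\operatorname{area}(Q+R)-\operatorname{area}Q-\operatorname{area}R$ for the mixed area.

**Theorem.** *Suppose that $P$ contains a lattice translate of $2\Delta$, and let $f\in V$ be generic.*

1. *Every line is transversal to $C$, or is tangent at exactly one point with multiplicity 2 or 3, or is tangent at exactly two points with multiplicity 2 at each. The singularities of $C^\vee$ are ordinary nodes and cusps.*
2. *The number of flexes is $\kappa=6A-2s-s'$.*
3. *The number of bitangents is $\delta=\operatorname{area}P^\vee-10A+3s+s'$.*
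4. *The polygon $P^\vee$ has $\ell_{P^\vee}(n_i)=2A-s_i+s_i'$ and $\ell_{P^\vee}(-n_i)=0$, while $\ell_{P^\vee}(u)=\ell_P(-u)$ for all other $u$. Its area is*
$$2A^2+2A\,M(\Delta,-P)+A-2As-\sum_i s_iM(P,e_i)+\sum_{i<j}s_is_j .$$

### Previous results

For $P\supset5\Delta$ this is the main theorem of Yuran [Y, Theorem 1.3], together with its complements [Y, Theorem 1.5 and Proposition 3.6]. In the notation of [Y], $s$ is the sum over $\downarrow,\nearrow,\leftarrow$ and $s'$ is the sum over $\uparrow,\swarrow,\rightarrow$. I know of no other proof of the full theorem.

Earlier, Brugallé and López de Medrano [BL] bounded the number of flexes from above, and Ilten and Len [IL, Corollary 1.3] determined $P^\vee$. Mikhalkin and Okounkov [MO, §5] obtained Plücker-type formulas for log-fronts, which generalize dual curves.

### What is new

The proof in [Y] lists twelve possible positions of a line and proves nine separate genericity theorems. It counts flexes by computing the intersections of $C$ with its Hessian along the toric boundary. It studies the ends of $C^\vee$ through series expansions, case by case.

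Here Proposition 2 replaces the whole genericity analysis. It treats degenerate lines, nondegenerate lines and boundary points in one argument. The counts then need no Hessian, no Bernstein theorem and no expansions at the ends of $C^\vee$. The hypothesis also improves from $5\Delta$ to $2\Delta$.

It cannot be improved to $\Delta$, as [Y, Example 4.7] shows. The triangle with vertices $(1,0),(2,0),(0,3)$ contains a translate of $\Delta$. It gives a cubic with three of its nine flexes on the line $y=0$, whereas $6A-2s-s'=7$.

Two ideas in the counting are borrowed. Identity (4) below says that duality preserves the logarithmic Gauss map of [Ka], and its use for Plücker formulas follows [MO, §5]. Comparing genera on the toric surface of $P^\vee$ is also the last step in [Y]. No result of these papers is assumed.

## 2. Standard facts

For a two-dimensional lattice polygon $Q$, let $S_Q$ be its toric surface with the fixed points removed. This smooth surface is the union of $T$ and boundary curves $D_u\cong\mathbb C^*$, one for each primitive inner edge normal $u$. A monomial whose exponent is primitive and orthogonal to $u$ is a coordinate on $D_u$.

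The polynomials supported in $Q$ are sections of a line bundle on $S_Q$. As such a section, a monomial vanishes along $D_u$ to order equal to the lattice distance from its exponent to the corresponding edge.

Let $I(Q)$ be the number of interior lattice points of $Q$, and put $\operatorname{per}Q=\sum_u\ell_Q(u)$. Pick's formula reads
$$I(Q)=\operatorname{area}Q-\tfrac12\operatorname{per}Q+1 .$$
We use two further textbook facts; see [Kh] and [CLS, §10.5].

**(F1)** The closure in $S_Q$ of an irreducible curve with Newton polygon $Q$ is compact and has arithmetic genus $I(Q)$. It meets $D_u$ with total multiplicity $\ell_Q(u)$. On a branch meeting $D_u$ with multiplicity $k$, one has $(\operatorname{ord}x,\operatorname{ord}y)=ku$.

**(F2)** (Bertini.) A generic polynomial supported in $Q$ has Newton polygon $Q$. It defines a smooth irreducible curve in $S_Q$, transversal to the boundary.

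The torus $T$ acts on $V$ by rescaling the variables. Let $U\subset V$ be a $T$-invariant dense Zariski open set on which (F2) holds for $Q=P$. For $f\in U$, let $X$ be the closure of $C$ in $S_P$, and put $B=X\setminus C$.

The closure $\bar L\subset S_P$ of a line $L$ is an open subset of $\mathbb P^1$. It meets each $D_u$ at most once, and transversally. If $L$ is nondegenerate, only $u=n_0,n_1,n_2$ can occur. If $L$ is degenerate, only $u=\pm n_i$ can occur, for a single $i$.

The phrase "by symmetry" refers to the cyclic permutations of the homogeneous coordinates $(1:x:y)$. They send lines to lines, permute the $n_i$, and preserve the hypothesis on $P$.

## 3. One inequality for all lines

**Lemma 1.** *Let $L$ be a line and let $Z$ be an effective divisor of degree at most 3 on $\bar L$. The $g\in V$ whose restrictions to $\bar L$ vanish on $Z$ form a subspace of codimension $\deg Z$.*

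*Proof.* By induction it suffices, for $Z\ne0$, to find $q\in Z$ and $g\in V$ vanishing on $Z-q$ but not on $Z$.

*Suppose that $Z$ contains a point $q\in T$.* Choose $t\in\{x,y\}$ nonconstant on $L$, and a monomial $\chi$ with $\chi,\chi t,\chi t^2\in V$. Put
$$g=\chi\prod_p\,(t-t(p))\in V,$$
where $p$ runs, with multiplicity, over the points of $Z-q$ at which $t$ is finite. If the point $t=\infty$ lies on $\bar L$, then the section $\chi$ vanishes there at least twice, because $\chi t^2$ is regular. So $g$ vanishes on all of $Z-q$. It does not vanish on $Z$, since $\chi(q)\neq0$.

*Suppose that $Z$ lies on the boundary.* Its points correspond to distinct edges of $P$. Let $q$ be a point of largest multiplicity $k$. There are at most $3-k$ other points, and they are simple. By symmetry, assume that the edge $E$ corresponding to $q$ is horizontal.

Call the horizontal section of $P$ at distance $j$ from $E$ *row $j$*. A monomial in row $k-1$ vanishes at $q$ to order exactly $k-1$. It vanishes at another point of $Z$ unless its exponent lies on the corresponding edge. So we need a lattice point in row $k-1$ that avoids the edges of the other points of $Z$.

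The translate of $2\Delta$ occupies rows $j,j+1,j+2$ for some $j\ge0$. Rows $0$ and $j+1$ have length at least 1. By convexity, so do all rows between them.

- If $k=3$, any lattice point of row 2 works. One exists, since this row has length at least 1 if $j\ge1$, and contains a vertex of the triangle if $j=0$.
- If $k=2$, the other edge can meet row 1 only in an endpoint. A half-open interval of length at least 1 contains an integer.
- If $k=1$, an endpoint of $E$ works unless both endpoints lie on the other edges. In that case the three edges have normals $n_0,n_1,n_2$, and $E$ is a full side of a triangle homothetic to $\Delta$ that contains $P$. Then $E$ has length at least 2, and an interior lattice point of $E$ works. ∎

For $f\in U$, the curve $X$ is irreducible and is not a line, so $X\cap\bar L$ is finite. Let $m_p$ be the intersection multiplicity at $p$, and define
$$Z_L=Z_L(f)=\sum_{p\in C\cap L}(m_p-1)\,p+\sum_{p\in B\cap\bar L}m_p\,p .$$

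**Proposition 2.** *For generic $f$, every nondegenerate line has $\deg Z_L\le2$, and every degenerate line has $\deg Z_L\le1$.*

*Proof.* The lines form four $T$-orbits. Fix a line $L$. Its orbit is $G\cdot L$ for a subtorus $G$ of dimension $r$, where $r=2$ if $L$ is nondegenerate and $r=1$ otherwise. Let $\Sigma\subset U$ be the constructible set on which $\deg Z_L>r$. The $f\in U$ that violate the bound for some line of the orbit form the set $G\cdot\Sigma$, of dimension at most $\dim\Sigma+r$. So it suffices to show that $\operatorname{codim}\Sigma\ge r+1$.

Partition $\Sigma$ into finitely many smooth locally closed subvarieties, on each of which both the number of points of $X\cap\bar L$ and the multiplicities at the boundary points of $\bar L$ are constant. Let $f_\varepsilon$ be a holomorphic arc in one piece, with $f_0=f$ and velocity $g\in V$ at $\varepsilon=0$.

Every zero of $f|_{\bar L}$ persists for small $\varepsilon$, by Rouché's theorem. None can split, since the number of zeros is constant. Hence, in a local coordinate $t$ near a zero $p$,
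$$f_\varepsilon|_{\bar L}=(t-t_\varepsilon)^{m_p}\,w(t,\varepsilon).$$
Here $t_\varepsilon$ is a simple zero of the $(m_p-1)$-st derivative, so $t_\varepsilon$ and $w$ are holomorphic. If $p$ is on the boundary, then $t_\varepsilon$ is constant.

Differentiating in $\varepsilon$ shows that $g|_{\bar L}$ vanishes at $p$ to order at least $m_p-1$, and to order at least $m_p$ if $p$ is on the boundary. Thus every tangent vector to the piece at $f$ vanishes on $Z_L(f)$. Lemma 1, applied to a subdivisor of degree $r+1$, shows that the piece has codimension at least $r+1$. ∎

From now on $f$ is generic. Every line satisfies $\sum_{p\in C\cap L}(m_p-1)\le2$, which is the first assertion of part 1.

## 4. The dual curve and the two counts

### 4.1. Three differentials

On $X$ consider the forms
$$\omega_0=\frac{dx}x-\frac{dy}y,\qquad\omega_1=\frac{dy}y,\qquad\omega_2=-\frac{dx}x .$$
The cyclic symmetry permutes them. They are nonzero, because no nontrivial monomial is constant on $C$. We count their zeros as sections of $K_X+B$. By (F1) and Pick's formula, this bundle has degree
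$$2I(P)-2+\operatorname{per}P=2A .$$

Put $u_p=(\operatorname{ord}_px,\operatorname{ord}_py)$. This is the residue of $(dx/x,dy/y)$ at $p$. It equals $0$ on $C$ and $u$ on $B\cap D_u$. So a point $p\in B$ is a zero of $\omega_i$ exactly when $u_p=\pm n_i$. A point $p\in C$ is a zero of $\omega_0$, $\omega_1$ or $\omega_2$ exactly when its tangent line has the form $y=cx$, $y=c$ or $x=c$, respectively. In particular, no two of the forms have a common zero.

At a zero $p$ of $\omega_2$, the value $c=x(p)$ lies in $\mathbb C^*$, and $x-c$ is a local equation of the closure of $L=\{x=c\}$. The order of $\omega_2$ in $K_X+B$ is therefore exactly the multiplicity of $p$ in $Z_L$. Since $\deg Z_L\le1$, we obtain, using symmetry:

$$\text{Each }\omega_i\text{ has }2A\text{ simple zeros, and }x\text{ takes distinct values at the zeros of }\omega_2.\tag{1}$$

### 4.2. The tangent map

The coefficients $a,b$ of the tangent line are the rational functions on $X$ determined by $ax+by=-1$ and $a\,dx+b\,dy=0$. Thus
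$$ax=\omega_1/\omega_0,\qquad by=\omega_2/\omega_0.\tag{2}$$
Differentiating $ax+by=-1$ gives
$$x\,da+y\,db=0.\tag{3}$$
So $(da/a,db/b)$ and $(dx/x,dy/y)$ are both orthogonal to $(ax,by)$. Hence
$$\Big(\frac{da}a,\frac{db}b\Big)=h\,\Big(\frac{dx}x,\frac{dy}y\Big)\tag{4}$$
for a rational function $h$ on $X$. It is nonzero, since $C$ is not a line.

By (4), no nontrivial monomial in $a,b$ is constant on $X$, so $P^\vee$ is two-dimensional. The equation $ax+by=-1$ and (3) form a linear system for $x,y$ with determinant $a\,db-b\,da=-abh\,\omega_0\ne0$. So $x$ and $y$ are rational functions on $C^\vee$. Consequently $(a,b)$ extends to the normalization map
$$\gamma:X\to X^\vee,$$
where $X^\vee$ is the closure of $C^\vee$ in $S_{P^\vee}$.

### 4.3. The dual polygon

Put $v_p=(\operatorname{ord}_pa,\operatorname{ord}_pb)$. By (1) and (2), $v_p=n_i-u_p$ if $p$ is a zero of $\omega_i$, and $v_p=-u_p$ if $p$ is a zero of none of the forms. This gives the following table.

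| Type | Points | Number | $u_p$ | $v_p$ |
|---|---|---|---|---|
| I | zeros of $\omega_i$ in $C$ | $2A-s_i-s_i'$ | $0$ | $n_i$ |
| II | $B\cap D_{-n_i}$ | $s_i'$ | $-n_i$ | $2n_i$ |
| III | $B\cap D_u$, $u\notin\{\pm n_0,\pm n_1,\pm n_2\}$ | $\ell_P(u)$ | $u$ | $-u$ |
| IV | $B\cap D_{n_i}$ | $s_i$ | $n_i$ | $0$ |
| V | all other points of $C$ | | $0$ | $0$ |

By (F1), summing the $v_p$ in each direction gives the edge lengths of $P^\vee$. They are those stated in part 4.

Edge lengths add under Minkowski sum and determine a polygon up to translation. Therefore, up to translation,
$$P^\vee+\sum_i s_ie_i=2A\,\Delta+(-P).$$
The area formula follows by expanding $\operatorname{area}P^\vee=\frac12M(P^\vee,P^\vee)$ bilinearly, using $M(e_i,e_i)=0$ and $M(\Delta,\Delta)=M(\Delta,e_i)=M(e_i,e_j)=1$ for $i\ne j$. This proves part 4.

### 4.4. Singularities in the torus

The points mapped into $T$ are those of types IV and V. Near such a point $p$, the surface $S_P$ is an open subset of $\mathbb P^2$, and $\gamma(p)$ is the tangent line $L$ to $X$ at $p$.

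In suitable affine coordinates $X$ is the graph of $\varphi(t)=t^m+\cdots$, where $m=m_p\ge2$. The slope and intercept of its tangent are
$$(\varphi',\ \varphi-t\varphi')=\big(mt^{m-1}+\cdots,\ (1-m)t^m+\cdots\big).$$
So $d\gamma$ vanishes to order $m-2$ at $p$. The dual branch is smooth if $m=2$ and is an ordinary cusp if $m=3$. Its tangent is the line dual to $p$.

Since $\deg Z_L\le2$, the fibre $\gamma^{-1}(L)$ is one of the following:

- one point with $m=2$, giving a smooth point of $C^\vee$;
- one flex of $C$, giving an ordinary cusp;
- two points of $C$ with $m=2$, giving two smooth branches with distinct tangents, hence a node.

A point of type IV occurs only in the first case, because it contributes $m_p\geq2$ to $\deg Z_L$. Conversely, flex tangents and bitangents have $\deg Z_L=2$, so they are nondegenerate and appear in this list. Thus $C^\vee$ has exactly $\kappa$ cusps and $\delta$ nodes, and no other singularities. This completes part 1.

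### 4.5. Flexes

Define the order of a pair of forms to be the smaller of their orders as ordinary meromorphic differentials. The pair $(dx/x,dy/y)$ has order $-1$ if $u_p\ne0$, and order $0$ otherwise. The pair $(da/a,db/b)$ has order $-1$ if $v_p\ne0$, and order $m_p-2$ otherwise, by §4.4.

By (4) and the table, $h$ has simple poles at the $6A-s-s'$ points of type I. It has simple zeros at the $s$ points of type IV and at the $\kappa$ flexes. It has no other zeros or poles. A rational function has as many zeros as poles, so
$$\kappa+s=6A-s-s'.$$
This proves part 2.

### 4.6. Bitangents

We first check that $X^\vee$ is smooth along the boundary, which is the image of the points of types I–III.

*Each branch is smooth.* For types I and III, the vector $v_p$ is primitive, so the branch meets the boundary with multiplicity one. For type II, take $i=2$ by symmetry. By (1), the form $dx/x$ has ordinary order $0$ at $p$. Since $h$ is a unit there, so does $da/a$. Hence $\gamma$ is an immersion at $p$.

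*Distinct branches have distinct centres.* The points mapped to $D_{n_2}$ are zeros of $\omega_2$. At these points $by=0$ by (2), so the coordinate $a$ of $D_{n_2}$ equals $-1/x$. These values are distinct by (1). Symmetry handles $D_{n_0}$ and $D_{n_1}$.

For type III, the points mapped to $D_{-u}$ are those of $B\cap D_u$. At these points $ax$ and $by$ are ratios of nonzero residues, which depend only on $u$. Let $\mu$ be a monomial coordinate on $D_u$, and hence on $D_{-u}$. Then $\mu(a,b)=\mathrm{const}/\mu(x,y)$ at these points, so their images are distinct.

The only singularities of $X^\vee$ are therefore its $\delta$ nodes and $\kappa$ cusps. Each lowers the genus by one, so (F1) gives
$$\delta+\kappa=I(P^\vee)-I(P).$$
By part 4, $\operatorname{per}P^\vee=\operatorname{per}P+6A-2s$. Pick's formula now yields
$$\delta+\kappa=\operatorname{area}P^\vee-4A+s .$$
Subtracting $\kappa=6A-2s-s'$ gives $\delta=\operatorname{area}P^\vee-10A+3s+s'$. This proves part 3 and the theorem. ∎

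## References

[BL] E. Brugallé, L. López de Medrano, *Inflection points of real and tropical plane curves*, J. Singul. 4 (2012); arXiv:1102.2478.

[CLS] D. Cox, J. Little, H. Schenck, *Toric Varieties*, Graduate Studies in Mathematics 124, AMS, 2011.

[IL] N. Ilten, Y. Len, *Projective duals to algebraic and tropical hypersurfaces*, Proc. London Math. Soc. 119 (2019); arXiv:1803.08912.

[Ka] M. Kapranov, *A characterization of A-discriminantal hypersurfaces in terms of the logarithmic Gauss map*, Math. Ann. 290 (1991), 277–285.

[Kh] A. G. Khovanskii, *Newton polyhedra and toroidal varieties*, Funct. Anal. Appl. 11 (1977), 289–296; *Newton polyhedra and the genus of complete intersections*, ibid. 12 (1978), 38–46.

[MO] G. Mikhalkin, A. Okounkov, *Geometry of planar log-fronts*, Mosc. Math. J. 7 (2007); arXiv:math/0608018.

[Y] A. Yuran, *Plücker formulas for plane algebraic curves with a given Newton polygon*, arXiv:2204.04626 (2022).
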